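\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\GC}{\mathsf{GC}}
\DeclareMathOperator{\TC}{\mathsf{TC}}
\DeclareMathOperator{\secat}{\mathsf{secat}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal dimension bounds for geodesic complexity]{Optimal dimension bounds for the geodesic complexity of homogeneous manifolds}
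\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geodesic complexity of a compact homogeneous Riemannian manifold of dimension $n$ is shown to be at most $2n+1$ in general, at most $\frac32n+1$ if the stabilizers of pairs of points are connected, and at most $n+1$ if they are trivial. We prove that all three leading coefficients are optimal. The main tool is a lower bound which adds a sectional category to the dimension of a face of a convex hull of minimal geodesics. It yields the exact value for infinitely many real flag manifolds, and the asymptotic value $\frac32n$ for the complex flag manifolds, whose topological complexity is $n+1$. On $SU(N)$, which has topological complexity $N$, we obtain $O(N\log N)$ for the bi-invariant metric and $N^2-O(N)$ for certain Berger-type metrics.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

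M. Farber's topological complexity $\TC(X)$, introduced in \cite{F1}, counts the continuous rules that a robot with configuration space $X$ needs in order to choose a path between any two positions. Nothing is required of the lengths of these paths. In \cite{RM}, D. Recio-Mitter defined a metric counterpart in which only shortest paths are admitted.

Let $(M,g)$ be a closed Riemannian manifold, let $GM$ be its space of minimal geodesics $[0,1]\to M$ and let $\pi:GM\to M\times M$ be the endpoint map. A \emph{geodesic motion planner} on $A\subset M\times M$ is a section of $\pi$ over $A$. The \emph{geodesic complexity} $\GC(M,g)$ is the least number of pairwise disjoint locally compact sets which cover $M\times M$ and carry continuous geodesic motion planners. All invariants in this article are unreduced, so that a point has complexity one. We always have $\TC(M)\le\GC(M,g)$.

The homogeneous case was studied by S. Mescher and M. Stegemeyer in \cite{MS1} and \cite{MS2}. Two kinds of lower bounds emerge from their work. The first is local and measures how the strata of a cut locus meet \cite[Theorem 4.8]{MS1}. The second is global and is the sectional category of the bundle of minimal geodesics over a stratum \cite[Section 3]{MS2}. Their upper bounds are sums and products of similar quantities, taken over all strata. To evaluate them one has to know the cut locus, which is rarely possible outside of symmetric spaces.

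The values found in \cite{RM,MS1,MS2} for round spheres, projective spaces, flat tori and Berger spheres all coincide with topological complexity. Recio-Mitter's examples with a large difference between the two invariants, see \cite[Theorem 1.11]{RM}, are obtained by modifying a metric near an embedded torus. Two basic questions remain. How large can the geodesic complexity of a homogeneous manifold be? Does homogeneity keep it close to topological complexity? For instance, one might hope that the inequality $\TC(M)\le\dim M+1$ for simply connected manifolds, see \cite{F2}, persists for the geodesic complexity of homogeneous metrics.

We answer these questions without determining any cut locus. Our upper bound depends only on the group action.

\begin{thm}[Theorem \ref{ThmUpper}]
Let a compact Lie group $G$ act transitively and isometrically on $M$. Put $n=\dim M$ and $m=\dim\,(M\times M)/G$. If $c\ge0$ and the stabilizer of every pair of points is $(c-1)$-connected, then
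$$\GC(M)\le\frac{2n+cm}{c+1}+1.$$
\end{thm}

Since $m\le n$, this gives $2n+1$ in general, $\frac32n+1$ for connected stabilizers and $n+1$ for trivial ones. Our main result is that none of these leading coefficients can be lowered. For the first two, the examples are the manifolds $\Fl(\RR^N)$ and $\Fl(\CC^N)$ of complete flags with their standard normal homogeneous metrics.

\begin{thm}[Theorems \ref{ThmReal} and \ref{ThmComplex}]
\leavevmode
\begin{enumerate}[a)]
\item If $N\ge15$ is odd, then $\GC(\Fl(\RR^N))=2\dim\Fl(\RR^N)+1$.
\item If $N\ge4$ and $n=N(N-1)=\dim\Fl(\CC^N)$, then
$$\tfrac32n-10N\le\GC(\Fl(\CC^N))\le\tfrac32n.$$
\end{enumerate}
\end{thm}

The manifold $\Fl(\CC^N)$ is simply connected and symplectic, so its topological complexity is $n+1$ by \cite{FTY}. Thus the hoped-for inequality fails by almost half the dimension, and it does so for one of the most familiar homogeneous metrics. We know of no earlier simply connected homogeneous manifold for which $\GC\ne\TC$ had been shown.

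The third coefficient is realized on $SU(N)$, where even the quotient $\GC/\TC$ is unbounded. Recall that $\TC(SU(N))=N$ by \cite{Si} and \cite[Lemma 8.2]{F2}. Let $g_\lambda$ be the left-invariant metric obtained from the bi-invariant metric $g_1$ by scaling with $\lambda>0$ along the maximal torus. For $N=2$ these are Berger metrics.

\begin{thm}[Theorems \ref{ThmBerger} and \ref{ThmBiinv}]
Let $N\ge4$. Then
$$N\le\GC(SU(N),g_1)\le2N(1+\ln N),$$
whereas for all sufficiently small $\lambda>0$
$$N^2-11N\le\GC(SU(N),g_\lambda)\le N^2.$$
\end{thm}

The new ingredient behind the lower bounds is Theorem \ref{ThmLower}, which says that a local and a global obstruction can be \emph{added}. Its proof only looks at the minimal geodesics between one pair of points $(p,q)$. A sectional category $\mu$ forces $\mu$ of the planners to compete at some point of the orbit of $(p,q)$. By continuity, each of them is tied to a single geodesic there. A finite $d$-dimensional face of the convex hull of the initial velocities which avoids these $\mu$ geodesics then requires $d+1$ further planners.

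For flag manifolds, the convex hulls that occur are the real and complex cut polytopes of combinatorial optimization. We borrow one inequality for each of them from that subject, see \cite{DL} and \cite{JLLL,SSA}, and include proofs. The local part of our argument is a variant of the Knaster--Kuratowski--Mazurkiewicz lemma.

Our results do not close the gap of order $N$ for $\Fl(\CC^N)$ or the logarithmic gap for $(SU(N),g_1)$. We also do not know whether the coefficient $\frac32$ is valid for all simply connected homogeneous manifolds.

\medskip

Section \ref{sec2} fixes notation. The lower and the upper bound are proved in Sections \ref{sec3} and \ref{sec4}. Section \ref{sec5} applies them to flag manifolds, and Section \ref{sec6} treats special unitary groups.

\medskip

\emph{Riemannian manifolds are assumed to be smooth, closed and connected.}

\section{Notation and basic facts}
\label{sec2}

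We write $\dist$ for the Riemannian distance and give $PM=C^0([0,1],M)$ the associated supremum metric. Two paths are \emph{$\varepsilon$-close} if their distance is less than $\varepsilon$. The subspace $GM$ is compact, and the velocity map
$$v:GM\to TM,\qquad v(\gamma)=\dot\gamma(0),$$
is injective and continuous, see \cite[Proposition 3.2]{MS1}. A subset of $M\times M$ is locally compact if and only if it is locally closed. In particular, the level sets of an upper semicontinuous integer-valued function are locally compact.

The sectional category $\secat(f)$ of a fibration $f:Y\to B$ is the least number of open sets which cover $B$ and admit continuous sections of $f$. We need two of its properties, which go back to A. Schwarz \cite{Sch}.

\begin{lemma}
\label{LemmaSecat}
Let $f:Y\to B$ be a fiber bundle over a compact manifold.
\begin{enumerate}[a)]
\item If some product of $k$ classes in $\ker(f^*:H^*(B)\to H^*(Y))$ is nonzero, with coefficients in a commutative ring, then $\secat(f)\ge k+1$.
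\item If $U_1,\dots,U_r$ is an open cover of $B$ by sets admitting continuous sections, then some point lies in at least $\secat(f)$ of the $U_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part a) is the usual cup-length estimate. For b), assume that no point lies in more than $k$ of the sets and choose a subordinate partition of unity $(h_i)$. For $\emptyset\ne I\subset\{1,\dots,r\}$, let $V_I$ be the open set on which every $h_i$ with $i\in I$ is positive and exceeds every $h_j$ with $j\notin I$. The $V_I$ cover $B$, admit sections and are empty for $|I|>k$. Those with the same value of $|I|$ are pairwise disjoint. Hence $\secat(f)\le k$.
\end{proof}

\section{An additive lower bound}
\label{sec3}

In this section we fix two distinct points $p,q\in M$ and let $Z=\pi^{-1}(p,q)$ be the compact set of minimal geodesics from $p$ to $q$. We first show that the convex geometry of $v(Z)\subset T_pM$ obstructs motion planning near $(p,q)$. Afterwards we combine this obstruction with a sectional category.

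\begin{definition}
For $\xi\in T_pM$, let $Z(\xi)$ be the set on which the function $\gamma\mapsto\langle v(\gamma),\xi\rangle$ attains its maximum on $Z$. The sets $Z(\xi)$ are the \emph{faces} of $Z$. The \emph{dimension} of a face $F$ is the dimension of the affine hull of $v(F)$.
\end{definition}

The following consequence of the first variation formula says that $Z(\xi)$ contains the geodesics that remain competitive when $p$ is moved in the direction $\xi$.

\begin{lemma}
\label{LemmaVariation}
Let $\rho_k>0$ with $\rho_k\to0$, let $\xi_k\to\xi$ in $T_pM$ and let $\gamma_k$ be a minimal geodesic from $x_k=\exp_p(\rho_k\xi_k)$ to $q$. If $\gamma_k\to\gamma$, then $\gamma\in Z(\xi)$.
\end{lemma}

\begin{proof}
Clearly $\gamma\in Z$. Put $\ell=\dist(p,q)$ and $\ell_k=\dist(x_k,q)$, and choose $\tau\in(0,1)$ such that $\tau\ell$ is less than the injectivity radius of $M$. For every $\zeta\in Z$, the function $\dist$ is smooth near $(p,\zeta(\tau))$, and its gradient in the first variable at that point is $-v(\zeta)/\ell$. The triangle inequality gives
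\begin{align*}
\ell_k-\ell&\le\dist(x_k,\zeta(\tau))-\dist(p,\zeta(\tau))=-\rho_k\bigl(\langle v(\zeta),\xi\rangle/\ell+o(1)\bigr),\\
\ell-\ell_k&\le\dist(p,\gamma_k(\tau))-\dist(x_k,\gamma_k(\tau))=\rho_k\bigl(\langle v(\gamma),\xi\rangle/\ell+o(1)\bigr).
\end{align*}
Adding these and dividing by $\rho_k$ shows that $\langle v(\gamma),\xi\rangle\ge\langle v(\zeta),\xi\rangle$.
\end{proof}

For $D\subset M$ we let $P(D,q)\subset PM$ be the space of paths from $D$ to $q$.

\begin{prop}
\label{PropLocal}
Let $F$ be a finite face of $Z$ of dimension $d$, let $\varepsilon>0$ and let $O$ be a neighborhood of $p$. There are a compact set $D\subset O$ and an open subset $W\subset P(D,q)$ with the following properties.
\begin{enumerate}[(i)]
\item $W$ contains all minimal geodesics from $D$ to $q$.
\item Every path in $W$ is $\varepsilon$-close to an element of $F$.
\item If $D=A_1\cup\dots\cup A_r$ and there are continuous maps $s_i:A_i\to W$ with $s_i(x)(0)=x$, then $r\ge d+1$.
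\end{enumerate}
\end{prop}

\begin{proof}
Write $F=Z(\xi_0)$ and let $E\subset T_pM$ be the linear subspace parallel to the affine hull of $v(F)$. Choose a point $a$ in the relative interior of the convex hull of $v(F)$ which is not a convex combination of $d$ or fewer elements of $v(F)$. There is $\kappa>0$ with
$$\max_{\varphi\in F}\langle v(\varphi)-a,\eta\rangle\ge\kappa|\eta|\qquad\forall\eta\in E.$$
We shrink $\varepsilon$ until the $\varepsilon$-balls around the elements of $F$ are disjoint and $|v(\gamma)-v(\varphi)|<\kappa$ whenever $\gamma\in Z$ is $\varepsilon$-close to $\varphi\in F$. By compactness of $Z$, there is $\delta>0$ such that for all $\eta$ in the ball
$$\Delta=\{\eta\in E\mid|\eta|\le\delta\}$$
every element of $Z(\xi_0+\eta)$ is $\varepsilon$-close to an element of $F$.

Call $(\eta,\gamma)\in\Delta\times PM$ \emph{good} if $\gamma$ is $\varepsilon$-close to some $\varphi\in F$ and, in case $|\eta|=\delta$, this $\varphi$ satisfies $\langle v(\varphi)-a,\eta\rangle>0$. The good pairs form an open set. If $\gamma\in Z(\xi_0+\eta)$, then for all $\varphi\in F$
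$$\langle v(\gamma)-v(\varphi),\eta\rangle\ge\langle v(\varphi)-v(\gamma),\xi_0\rangle\ge0.$$
Hence $\langle v(\gamma)-a,\eta\rangle\ge\kappa|\eta|$, and $(\eta,\gamma)$ is good by the choice of $\varepsilon$.

Put $x_\rho(\eta)=\exp_p(\rho(\xi_0+\eta))$. By Lemma \ref{LemmaVariation} and the compactness of $\Delta\times GM$, the following holds for all small $\rho>0$: the pair $(\eta,\gamma)$ is good whenever $\gamma$ is a minimal geodesic from $x_\rho(\eta)$ to $q$. Fix such a $\rho$ for which $x_\rho$ embeds $\Delta$ into $O$, and identify $\Delta$ with its image $D$. Let $W$ consist of all $\gamma\in P(D,q)$ for which $(\gamma(0),\gamma)$ is good. This set is open and satisfies (i) and (ii).

In the situation of (iii), let $\lambda_i(\eta)$ be the element of $F$ which is $\varepsilon$-close to $s_i(\eta)$. Then $\lambda_i:A_i\to F$ is locally constant. For $\eta\in A_i$ choose $r_\eta>0$ so small that
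\begin{itemize}
\item $\lambda_i$ is constant on the $2r_\eta$-ball around $\eta$ in $A_i$,
\item $\langle v(\lambda_i(\eta))-a,\eta'\rangle>0$ for all $\eta'\in\partial\Delta$ with $|\eta'-\eta|<r_\eta$.
\end{itemize}
Let $U_{i,\varphi}\subset\Delta$ be the union of the open $r_\eta$-balls around the points $\eta\in\lambda_i^{-1}(\varphi)$. These sets cover $\Delta$, and for fixed $i$ they are pairwise disjoint by the first condition. With a subordinate partition of unity we define
$$h:\Delta\to E,\qquad h(\eta)=\sum_{i,\varphi}h_{i,\varphi}(\eta)\,(v(\varphi)-a).$$
By the second condition, $\langle h(\eta),\eta\rangle>0$ on $\partial\Delta$. Thus $h$ has a zero by Brouwer's theorem. At most $r$ of the $h_{i,\varphi}$ are nonzero at that point, so $a$ is a convex combination of at most $r$ elements of $v(F)$. It follows that $r\ge d+1$.
\end{proof}

\begin{remark}
If $Z$ is finite, then $Z=Z(0)$ is a finite face. So $k+1$ minimal geodesics with affinely independent velocities give $\GC(M)\ge k+1$. This is the conclusion of \cite[Corollary 4.12]{MS1}, but no assumption on the rest of the cut locus is needed.
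\end{remark}

\begin{theorem}
\label{ThmLower}
Let a compact Lie group $G$ act isometrically on $M$ and let $L$ be the stabilizer of $(p,q)$. Assume that $Z$ consists of finitely many $L$-orbits, and let $\mu$ be an integer with
$$1\le\mu\le\secat(G\times_LZ\to G/L).$$
If for any $\mu$ elements of $Z$ there is a finite face of dimension at least $d$ which contains none of them, then
$$\GC(M)\ge\mu+d+1.$$
\end{theorem}

\begin{proof}
Since $Z^\mu$ is compact, there is $\varepsilon>0$ such that for any $\mu$ elements of $Z$ the face in the hypothesis can be chosen at distance greater than $2\varepsilon$ from all of them. Let $B\subset M\times M$ be the orbit of $(p,q)$. The map $\pi^{-1}(B)\to B$ is identified with $G\times_LZ\to G/L$, which is a smooth fiber bundle whose fiber is a finite disjoint union of closed manifolds.

Let $E_1,\dots,E_r$ be a decomposition of $M\times M$ into locally compact sets with continuous geodesic motion planners $\sigma_i:E_i\to GM$. The set $E_i\cap B$ is closed in an open subset of $B$. By Tietze's theorem and a fiberwise tubular neighborhood, $\sigma_i|_{E_i\cap B}$ extends to a continuous section $s_i$ of $\pi$ over an open subset $U_i'\subset B$. Let $U_i$ be the set of those $b\in U_i'$ which have an open neighborhood $O$ in $M\times M$ such that
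\begin{equation}
\label{EqTied}
\sigma_i(x)\text{ is $\varepsilon$-close to }s_i(b')\qquad\forall x\in O\cap E_i,\ b'\in O\cap U_i'.
\end{equation}
Then $U_i$ is open in $B$. It contains $E_i\cap B$, because $\sigma_i$ and $s_i$ are continuous and agree on that set. Hence the $U_i$ cover $B$, and by Lemma \ref{LemmaSecat}.b) some point lies in $\mu$ of them. After applying an element of $G$ and renumbering, we may assume that $(p,q)\in U_1\cap\dots\cap U_\mu$.

Choose a finite face $F$ of dimension at least $d$ whose distance from $s_1(p,q),\dots,s_\mu(p,q)$ exceeds $2\varepsilon$. Apply Proposition \ref{PropLocal} to $F$ and $\varepsilon$, with $D$ so close to $p$ that $D\times\{q\}$ lies in the neighborhoods from \eqref{EqTied} for $i=1,\dots,\mu$. By (i) and (ii), every minimal geodesic from $D$ to $q$ is $\varepsilon$-close to an element of $F$. It is therefore not $\varepsilon$-close to any $s_i(p,q)$ with $i\le\mu$. By \eqref{EqTied}, the sets $E_1,\dots,E_\mu$ do not meet $D\times\{q\}$. The remaining sets cover $D\times\{q\}$, so (i) and (iii) yield $r-\mu\ge d+1$.
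\end{proof}

\begin{example}
Let $p,q\in\CC P^k$ be orthogonal lines and $G=U(k+1)$. Then $Z$ is a circle whose points are faces. The Euler class of the circle bundle $G\times_LZ\to G/L$ has a nonzero $(2k-1)$-st power. With $\mu=2k$ and $d=0$ we obtain $\GC(\CC P^k)\ge2k+1$, which is the exact value by \cite{MS2}.
\end{example}

\section{A dimension bound for homogeneous manifolds}
\label{sec4}

We now turn to the upper bound. In place of an explicit cut locus we use that homogeneous metrics are real-analytic. A set or map will be called \emph{definable} if it is globally subanalytic. This class contains all semialgebraic sets and the restrictions of analytic maps to compact subanalytic sets. It is closed under Boolean operations and projections, and it has the following properties, see \cite{vdD} and \cite{DM}.
\begin{enumerate}[(O1)]
\item Every definable surjection has a definable section, which need not be continuous.
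\item Given finitely many definable maps on a compact definable set $Q$, there is a finite partition of $Q$ into connected definable manifolds, called strata, on which these maps are continuous. The frontier of each stratum is a union of strata of smaller dimension.
\item A compact definable set has a finite triangulation in which finitely many prescribed definable subsets are unions of open simplices.
\end{enumerate}

\begin{theorem}
\label{ThmUpper}
Let a compact Lie group $G$ act transitively and isometrically on $M$. Put $n=\dim M$ and $m=\dim\,(M\times M)/G$. Let $c\ge0$ be an integer such that the stabilizer of every point of $M\times M$ is $(c-1)$-connected. For $c=0$ this is no condition. Then
$$\GC(M)\le\frac{2n+cm}{c+1}+1.$$
\end{theorem}

\begin{proof}
We realize $M$ as an orbit in a faithful orthogonal representation of $G$. Then $M$, $G$, the closed subgroups of $G$ and the action are semialgebraic. The metric is analytic, and so is the extended exponential map $\Exp:TM\to X:=M\times M$. The set $K=v(GM)$ consists of the vectors $\xi$ of length at most $\operatorname{diam}M$ for which no shorter vector has the same image under $\Exp$. Hence $K$ and $\Exp|_K$ are definable. Generators of the ring of invariant polynomials provide a semialgebraic map $\varpi:X\to Q$ whose fibers are the $G$-orbits. Here $Q\cong X/G$ has dimension $m$.

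Let $L_1,\dots,L_s$ represent the finitely many conjugacy classes of stabilizers in $X$. By (O1) there is a definable map $\tau:Q\to K$ such that $\varpi(\Exp\tau(z))=z$ and such that the stabilizer of $\Exp\tau(z)$ is one of the $L_j$. By (O2) we may stratify $Q$ so that, on each stratum $S$, the map $\tau$ is continuous and this stabilizer is a constant group $L_S$. Put $X_S=\varpi^{-1}(S)$. The map
\begin{equation}
\label{EqPrincipal}
S\times G\to X_S,\qquad(z,h)\mapsto h\cdot\Exp\tau(z),
\end{equation}
induces a proper continuous bijection $S\times G/L_S\to X_S$, so it is a principal $L_S$-bundle. A continuous section $x\mapsto(z(x),h(x))$ of \eqref{EqPrincipal} over a subset of $X_S$ defines a continuous geodesic motion planner on that subset, with initial velocity $h(x)\cdot\tau(z(x))$.

By (O3), triangulate $X$ so that each $X_S$ is a union of open simplices. To an open simplex $\sigma\subset X_S$ we assign the weight
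$$w(\sigma)=\dim\sigma+c\dim S\in\{0,\dots,2n+cm\}.$$
A proper face $\sigma'$ of $\sigma$ has smaller weight. If $\sigma'\subset X_{S'}$ with $S'\ne S$, then $S'$ lies in the frontier of $S$, and hence
\begin{equation}
\label{EqDrop}
w(\sigma')\le w(\sigma)-(c+1).
\end{equation}
Let $E_k$ be the union of the open simplices with $\lfloor w(\sigma)/(c+1)\rfloor=k$. These sets are locally closed and partition $X$. By \eqref{EqDrop}, each $E_k\cap X_S$ is closed in $E_k$. As there are only finitely many strata, it is also open in $E_k$.

A union of open simplices deformation retracts onto the subcomplex of the barycentric subdivision spanned by their barycenters. The simplices in $E_k\cap X_S$ have at most $c+1$ different dimensions, so this set has the homotopy type of a complex of dimension at most $c$. Since $L_S$ is $(c-1)$-connected, \eqref{EqPrincipal} has a section over it. Thus every $E_k$ carries a continuous geodesic motion planner, and $k$ ranges from $0$ to $\lfloor(2n+cm)/(c+1)\rfloor$.
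\end{proof}

\begin{example}
\label{ExampleUpper}
\leavevmode
\begin{enumerate}[(1)]
\item A compact Lie group of dimension $n$ with a left-invariant metric acts freely on itself. Taking $c=n$ gives $\GC\le n+1$.
\item The stabilizer in $U(N)$ of a pair of partial flags in $\CC^N$ is the unitary group of the commutant of a family of orthogonal projections. This is a product of unitary groups, hence connected. So we may take $c=1$ for every invariant metric on a manifold of partial flags in $\CC^N$.
\end{enumerate}
\end{example}

\section{Examples: real and complex flag manifolds}
\label{sec5}

Let $\FF\in\{\RR,\CC\}$. Let $G$ be $O(N)$ or $U(N)$, respectively, with the bi-invariant metric given by $\langle X,Y\rangle=\Re\operatorname{tr}(X^*Y)$, and let $H\subset G$ be the subgroup of diagonal matrices. We equip $M=\Fl(\FF^N)=G/H$ with the metric for which $G\to M$ is a Riemannian submersion. Its dimension is $n=\binom N2$ in the real case and $n=N(N-1)$ in the complex case.

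\subsection{Minimal geodesics to a cyclically permuted flag}
Define $u\in G$ by
$$ue_j=e_{j+1}\quad(j<N),\qquad ue_N=(-1)^{N-1}e_1.$$
Throughout this section, $p=H$ and $q=uH$. Since $u$ normalizes $H$, the stabilizer of $(p,q)$ is $H$. The computation of $\dist(p,q)$ below also occurs in quantum control, compare \cite{AHA}.

\begin{lemma}
\label{LemmaCycle}
The group $H$ acts transitively on $Z=\pi^{-1}(p,q)$, and its isotropy group consists of the scalar matrices. Thus $Z$ is identified with the set of all $t\in\FF^N$ with $|t_1|=\dots=|t_N|=1$, taken up to a common factor. Under this identification, the functions $\gamma\mapsto\langle v(\gamma),\xi\rangle$, where $\xi\in T_pM$, are precisely the functions
\begin{equation}
\label{EqForms}
t\mapsto\sum_{j<k}\Re(a_{jk}\bar t_jt_k),\qquad a_{jk}\in\FF.
\end{equation}
\end{lemma}

\begin{proof}
The minimal geodesics from $p$ to $q$ are the projections of the shortest paths from the identity to $uH$. These are the curves $s\mapsto\exp(sX)$ for which $X$ has minimal norm subject to $\exp X\in uH$.

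Every element of $uH$ has a characteristic polynomial of the form $z^N-\beta$. If $\exp X\in uH$ and $X$ has eigenvalues $i\theta_1,\dots,i\theta_N$ with $\theta_1\le\dots\le\theta_N$, it follows that $\theta_{k+1}-\theta_k\ge2\pi/N$. Because
$$N|X|^2=\Bigl(\sum_k\theta_k\Bigr)^2+\sum_{j<k}(\theta_k-\theta_j)^2,$$
the unique minimum under these constraints is attained at
$$\theta_k=\frac{(2k-N-1)\pi}{N}\in(-\pi,\pi).$$
For these values the $e^{i\theta_k}$ are the eigenvalues of $u$. So the principal logarithm $X_0$ of $u$, which is a real matrix, is a minimizer. Any minimizer is the principal logarithm of an element of $uH$ with $\beta=(-1)^{N-1}$, and every such element is conjugate to $u$ under $H$. Hence the minimizers are the matrices $hX_0h^{-1}$ with $h\in H$.

All coordinates of a unit eigenvector of $u$ have modulus $N^{-1/2}$, and $X_0$ commutes with $u$. The entries of $X_0$ that lie $j$ steps below the diagonal are therefore equal to
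$$\frac1N\sum_{k=1}^Ni\theta_ke^{-ij\theta_k}.$$
For $0<j<N$ and $\omega=e^{-2\pi ij/N}$, this is a nonzero multiple of $\sum_kk\omega^k=N\omega/(\omega-1)$. So no off-diagonal entry of $X_0$ vanishes. The space $T_pM$ consists of the skew-Hermitian matrices over $\FF$ with zero diagonal, and for $h=\operatorname{diag}(t)$ the $(j,k)$-entry of $hX_0h^{-1}$ is $t_j\bar t_k(X_0)_{jk}$. Both remaining claims follow.
\end{proof}

The faces of $Z$ are thus the sets of maximum points of the functions \eqref{EqForms}. If $F$ is a face, then $\dim F+1$ is the dimension of the vector space of functions on $F$ spanned by the constants and the functions \eqref{EqForms}. The bundle in Theorem \ref{ThmLower} is
\begin{equation}
\label{EqFlagBundle}
G/\{\text{scalar matrices}\}\longrightarrow G/H.
\end{equation}
The line bundles over $G/H$ associated with the characters $\bar t_jt_k$ become trivial on its total space.

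\subsection{Real flag manifolds}

\begin{theorem}
\label{ThmReal}
Let $N\ge15$, let $n=\binom N2$ and let $2^\nu$ be the largest power of two dividing $N$. Then
$$2n+2-2^\nu\le\GC(\Fl(\RR^N))\le2n+1.$$
In particular, $\GC(\Fl(\RR^N))=2n+1$ if $N$ is odd.
\end{theorem}

\begin{proof}
The upper bound is Theorem \ref{ThmUpper} with $c=0$. For the lower bound we apply Theorem \ref{ThmLower} with $\mu=n+2-2^\nu$ and $d=n-1$.

By \cite{Bo}, the ring $H^*(M;\ZZ/2)$ is generated by the first Stiefel--Whitney classes $x_1,\dots,x_N$ of the tautological line bundles, which satisfy $\prod_j(1+x_j)=1$. The classes $y_j=x_1+x_j$ vanish on the total space of \eqref{EqFlagBundle}. Modulo the $y_j$ we have $(1+x_1)^N=1$. Since $\binom N{2^\nu}$ is odd, $x_1^{2^\nu}$ lies in the ideal generated by the $y_j$. Consequently, the top class is a sum of terms $x_1^iy$, where $i<2^\nu$ and $y$ is a monomial of degree $n-i$ in the $y_j$. One of these monomials is nonzero, so Lemma \ref{LemmaSecat}.a) shows that \eqref{EqFlagBundle} has sectional category at least $\mu$.

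Next we exhibit a face. It comes from one of the hypermetric inequalities for the cut polytope, see \cite{DL}. For $t\in\{\pm1\}^N$, the integer
$$b(t)=t_1+\dots+t_{N-1}+(N-4)t_N$$
is odd, and $-b^2$ has the form \eqref{EqForms} up to a constant. Normalize $t_N=-1$ and put $z_j=(1-t_j)/2\in\{0,1\}$ for $j<N$. Then $b=3-2\sum_jz_j$. So $-b^2$ is maximal precisely if one or two of the $z_j$ equal $1$. This defines a face $F$ with $(N-1)+\binom{N-1}2=n$ elements.

The constants and the functions \eqref{EqForms} span all polynomials of degree at most two in the $z_j$. On $F$, the polynomials $z_jz_k$ and $z_j-\sum_{k\ne j}z_jz_k$ are the indicator functions of the individual points. Thus $\dim F=n-1$.

Finally, the group $H/\{\pm1\}$ of order $2^{N-1}$ acts simply transitively on $Z$ and permutes the faces. Given $\mu$ points of $Z$, at most $n\mu\le n(n+1)$ of its elements move $F$ to a face containing one of them. For $N\ge15$ we have $n(n+1)<2^{N-1}$, so some translate of $F$ avoids all $\mu$ points.
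\end{proof}

\subsection{Complex flag manifolds}
Now $Z$ is a torus, and we have to find a \emph{finite} face whose dimension is close to $n$. We will assemble it from copies of one function of four variables. The inequality in the next lemma is known from work on the complex cut polytope, see \cite{JLLL,SSA}. We give a proof because we need the cases of equality.

\begin{lemma}
\label{LemmaBlock}
For complex numbers $t_0,t_1,t_2,t_3$ of modulus one, put
$$\Phi(t_0,t_1,t_2,t_3)=\Re\bigl(\bar t_0(t_1+t_2+t_3)\bigr)+\Im(\bar t_1t_2+\bar t_2t_3+\bar t_3t_1).$$
Then $\Phi\le3$, with equality if and only if $\bar t_0\cdot(t_1,t_2,t_3)$ lies in
$$S=\{(1,1,1),\ (-i,1,i),\ (i,-i,1),\ (1,i,-i)\}.$$
If $\varphi_1,\varphi_2,\varphi_3:S\to\CC$ are the coordinate functions, then $1,\varphi_1,\varphi_2,\varphi_3$ is a basis of the space of complex functions on $S$.
\end{lemma}

\begin{proof}
The function $\Phi$ is invariant under common rotations, so we may assume that $t_1t_2t_3=1$. Put $\sigma=t_1+t_2+t_3$ and $s=|\sigma|\le3$, and let $A$ denote the second summand of $\Phi$. The numbers $t_1,t_2,t_3$ are the roots of $z^3-\sigma z^2+\bar\sigma z-1$, and
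$$(t_1-t_2)(t_2-t_3)(t_3-t_1)=-2iA.$$
The formula for the discriminant of a cubic gives
$$4A^2=27-18s^2-s^4+8\Re(\sigma^3)\le(3-s)^3(1+s)\le4(3-s)^2,$$
where the last step uses $(3-s)(1+s)=4-(s-1)^2$. Hence $\Phi\le s+A\le3$.

Equality requires either $s=3$, or $s=1$ and $\sigma^3=1$. In the first case $t_0=t_1=t_2=t_3$. In the second case $t_0=\sigma$ and the cubic is $(z-\sigma)(z^2+\sigma^2)$. Exactly three orderings of its roots $\sigma,\pm i\sigma$ have $A=2$, and they give the remaining points of $S$.

Subtracting the first point of $S$ from the other three yields the rows of a circulant matrix with entries $-1-i$, $0$, $-1+i$. Its determinant is $(-1-i)^3+(-1+i)^3=4$, which proves the last claim.
\end{proof}

\begin{prop}
\label{PropFace}
Let $\FF=\CC$, $N\ge4$ and $K=\lfloor(N-1)/3\rfloor$. Then $Z$ has a finite face of dimension at least
$$d_N:=9K^2-15K+9\ge N^2-11N.$$
\end{prop}

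\begin{proof}
We number the coordinates as $t_0,\dots,t_{N-1}$ and consider
$$\sum_{l=1}^K\Phi(t_{3l-3},t_{3l-2},t_{3l-1},t_{3l})+\sum_{j>3K}\Re(\bar t_0t_j),$$
which has the form \eqref{EqForms}. The triples $s_l=\bar t_{3l-3}\cdot(t_{3l-2},t_{3l-1},t_{3l})$ and the ratios $\bar t_0t_j$ with $j>3K$ are independent coordinates on $Z$. By Lemma \ref{LemmaBlock}, the associated face $F$ is identified with the finite set $S^K$. The number $\dim F+1$ is the complex dimension of the span $V$ of all functions $\bar t_jt_k$ on $F$, where $j=k$ is allowed.

Let $C$ be the space of complex functions on $S$, and choose a complement $C'$ of the constants, so that $\dim C'=3$. The space $C^{\otimes K}$ of functions on $F$ is the direct sum of the constants and of the subspaces
$$C_{[a,b]}=1^{\otimes(a-1)}\otimes C'\otimes C^{\otimes(b-a-1)}\otimes C'\otimes1^{\otimes(K-b)},\qquad1\le a\le b\le K.$$
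For $a=b$ this is to be read with a single factor $C'$. A function which depends only on $s_a,\dots,s_b$ has nonconstant components only in summands indexed by subintervals of $[a,b]$. Let $e_{ab}$ be the dimension of the space of $[a,b]$-components of such functions in $V$. By triangularity,
$$\dim F\ge\sum_{a\le b}e_{ab}.$$

The functions $\varphi_1(s_a),\varphi_2(s_a),\varphi_3(s_a)$ show that $e_{aa}=3$. Now let $a<b$ and put $\psi=\varphi_3$. For $j\in\{3a-3,3a-2,3a-1\}$ and $k\in\{3b-2,3b-1,3b\}$ we have
$$\bar t_jt_k=\alpha(s_a)\,\psi(s_{a+1})\cdots\psi(s_{b-1})\,\beta(s_b),$$
where $\alpha$ runs through $\psi,\psi\bar\varphi_1,\psi\bar\varphi_2$ and $\beta$ runs through $\varphi_1,\varphi_2,\varphi_3$. Since $\psi\bar\varphi_3=1$, each of these two triples forms a basis of $C$ together with $1$. So the $[a,b]$-components of these nine functions span
$$C'\otimes\psi^{\otimes(b-a-1)}\otimes C'.$$
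Their complex conjugates also lie in $V$ and give the same space with $\bar\psi$ in place of $\psi$. As $\psi$ takes the values $1$ and $i$, it is not proportional to $\bar\psi$. Hence $e_{ab}\ge9$ for $b=a+1$ and $e_{ab}\ge18$ for $b\ge a+2$. Altogether,
$$\dim F\ge3K+9(K-1)+18\binom{K-1}2=d_N.$$
Since $3K\ge N-3$, we get $d_N\ge N^2-11N+33$ for $N\ge6$. For $N\in\{4,5\}$ the asserted estimate of $d_N$ is trivial.
\end{proof}

\begin{theorem}
\label{ThmComplex}
Let $N\ge4$ and $n=N(N-1)$. Then
$$\tfrac32n-10N\le\tfrac12n+d_N+2\le\GC(\Fl(\CC^N))\le\tfrac32n.$$
The upper bound holds for every $U(N)$-invariant metric.
\end{theorem}

\begin{proof}
The orbit space $(M\times M)/G=M/H$ has dimension $m=n-N+1$. By Theorem \ref{ThmUpper} and Example \ref{ExampleUpper}.(2), every invariant metric satisfies
$$\GC(M)\le\tfrac12(3n-N+1)+1\le\tfrac32n.$$

The tangent bundle of $M$ is the sum of the $n/2$ complex line bundles associated with the characters $\bar t_jt_k$, where $j<k$. Their first Chern classes vanish on the total space of \eqref{EqFlagBundle}. The product of these classes is, up to sign, the Euler class of $M$, and it is nonzero because $\chi(M)=N!$. By Lemma \ref{LemmaSecat}.a) we may take $\mu=n/2+1$ in Theorem \ref{ThmLower}.

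Let $F$ be the face from Proposition \ref{PropFace}. The torus $H/U(1)$ acts simply transitively on $Z$. Given $\mu$ points of $Z$, only finitely many of its elements move $F$ to a face containing one of them. Theorem \ref{ThmLower} therefore gives $\GC(M)\ge n/2+d_N+2$. The first inequality follows from $d_N\ge n-10N$.
\end{proof}

\begin{remark}
The lower bound exceeds $\TC(\Fl(\CC^N))=n+1$ as soon as $d_N\ge n/2$. This holds for all $N\ge16$, and already for $N=10$, where $\GC\ge92$ and $\TC=91$.
\end{remark}

\section{Left-invariant metrics on special unitary groups}
\label{sec6}

Write $\mathfrak{su}(N)=\mathfrak t\oplus\mathfrak m$, where $\mathfrak t$ consists of the diagonal matrices and $\mathfrak m$ of those with zero diagonal. For $\lambda>0$, let $g_\lambda$ be the left-invariant metric on $SU(N)$ defined by
$$|X|_\lambda^2=\lambda|X_{\mathfrak t}|^2+|X_{\mathfrak m}|^2.$$
We show that small values of $\lambda$ almost attain the bound of Example \ref{ExampleUpper}.(1), while the bi-invariant metric $g_1$ is within a logarithmic factor of topological complexity.

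\subsection{Berger-type metrics}

\begin{theorem}
\label{ThmBerger}
Let $N\ge4$. For all sufficiently small $\lambda>0$,
$$N^2-11N\le d_N+1\le\GC(SU(N),g_\lambda)\le N^2.$$
\end{theorem}

\begin{proof}
The upper bound is Example \ref{ExampleUpper}.(1). The projection $f:(SU(N),g_\lambda)\to M=\Fl(\CC^N)$ is a Riemannian submersion, and its fibers have diameter $O(\sqrt\lambda)$. Apply Proposition \ref{PropLocal} to the face from Proposition \ref{PropFace}. We choose $D$ so close to $p$ that $f$ has a continuous section $s$ over $D$, and we fix $\tilde q\in f^{-1}(q)$.

We claim that for small $\lambda$ every minimal $g_\lambda$-geodesic from $s(D)$ to $\tilde q$ projects into $W$. Otherwise there are $\lambda_k\to0$, points $x_k\to x$ in $D$ and minimal $g_{\lambda_k}$-geodesics $\gamma_k$ from $s(x_k)$ to $\tilde q$ with $f\circ\gamma_k\notin W$. A horizontal lift followed by a path in a fiber shows that $\gamma_k$ has length at most $\dist(x_k,q)+O(\sqrt{\lambda_k})$. This number is also a Lipschitz constant for $f\circ\gamma_k$. By the Arzel\`a--Ascoli theorem, a subsequence of $(f\circ\gamma_k)$ converges to a path from $x$ to $q$ with Lipschitz constant $\dist(x,q)$. Such a path is a minimal geodesic, so it lies in the open set $W$. This contradiction proves the claim.

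For such $\lambda$, restrict a system of $r$ continuous geodesic motion planners to $s(D)\times\{\tilde q\}$ and compose them with $f$. Property (iii) of Proposition \ref{PropLocal} yields $r\ge d_N+1$.
\end{proof}

\subsection{The bi-invariant metric}
We first recall the minimal geodesics of $g_1$. Every $U\in SU(N)$ is conjugate to $\operatorname{diag}(e^{2\pi ix_1},\dots,e^{2\pi ix_N})$ for a unique vector $x$ with
$$x_1\ge\dots\ge x_N\ge x_1-1,\qquad x_1+\dots+x_N=0,$$
and $x$ depends continuously on $U$. The minimal geodesics from the identity to $U$ are the curves $s\mapsto\exp(sX)$ for which $\exp X=U$ and $X$ has the eigenvalues $2\pi ix_j$. Indeed, if two eigenvalues of a logarithm are more than $2\pi$ apart, then moving each of them by $2\pi$ in the direction of the other produces a shorter logarithm. We call these $X$ the \emph{minimal logarithms} of $U$.

If $x_1-x_N<1$, the minimal logarithm is unique. If $x_1-x_N=1$, we call $U$ \emph{singular}. Its \emph{type} is then $\tau(U)=(a,b)$, where $a$ and $b$ are the multiplicities of $x_1$ and $x_N$. The eigenspace $E(U)$ of $U$ for $e^{2\pi ix_1}$ has dimension $|\tau(U)|:=a+b$. The minimal logarithms correspond bijectively to the $a$-dimensional subspaces of $E(U)$, by taking the eigenspace for $2\pi ix_1$. We order types componentwise.

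To select such subspaces, we fix for every type $\tau=(a,b)$ a list of \emph{test spaces}
$$F_{\tau,1},\dots,F_{\tau,2N+1}\subset\CC^N$$
of dimension $\min\{a,b\}$. Given a subspace $E$ of dimension $|\tau|$, we say that $F_{\tau,j}$ is \emph{bad} for $E$ if $F_{\tau,j}\cap E^\perp\ne0$. Let $f_\tau(E)\ge0$ be the largest $f$ for which $F_{\tau,1},\dots,F_{\tau,f}$ are all bad. Being bad is a closed condition, so $f_\tau$ is upper semicontinuous.

\begin{definition}
A \emph{chain} is a sequence $(\tau_1,E_1),\dots,(\tau_k,E_k)$ with $k\ge1$ such that $\tau_1<\dots<\tau_k$, $E_1\subset\dots\subset E_k\subset\CC^N$ and $\dim E_s=|\tau_s|$. Its \emph{weight} is $\sum_{s=1}^k(1+f_{\tau_s}(E_s))$.
\end{definition}

\begin{lemma}
\label{LemmaChains}
The test spaces can be chosen such that $f_\tau\le2N$ for all $\tau$ and such that every chain has weight at most $N-1+2N(1+\ln(N/2))$.
\end{lemma}

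\begin{proof}
Fix types $\tau_1<\dots<\tau_k$ and integers $0\le f_1,\dots,f_k\le2N+1$, and put $m_s=|\tau_s|$. The flags $E_1\subset\dots\subset E_k$ with $\dim E_s=m_s$ form a manifold of complex dimension at most $Nm_k$. For a fixed flag, the subspaces of dimension $\min\{a,b\}$ that are bad for $E_s$, where $\tau_s=(a,b)$, form a possibly empty Schubert variety of complex codimension $\max\{a,b\}+1>m_s/2$.

Consider the semialgebraic set of all pairs consisting of a flag and a choice of test spaces with $f_{\tau_s}(E_s)\ge f_s$ for all $s$. For a fixed flag, these conditions concern different test spaces, so their codimensions add up. If $\sum_sf_sm_s>2Nm_k$, this set therefore has smaller dimension than the space of all choices, and its projection to that space is nowhere dense. We choose the test spaces outside these finitely many projections.

Now take any chain and put $f_s=f_{\tau_s}(E_s)$. Its initial segments are chains as well, so
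$$T_s:=f_1m_1+\dots+f_sm_s\le2Nm_s\qquad\forall s\in\{1,\dots,k\}.$$
Chains of length one show that $f_\tau\le2N$. Summation by parts and $2\le m_1\le m_k\le N$ give
\begin{align*}
\sum_{s=1}^kf_s&=\frac{T_k}{m_k}+\sum_{s<k}T_s\Bigl(\frac1{m_s}-\frac1{m_{s+1}}\Bigr)\\
&\le2N\Bigl(1+\sum_{s<k}\frac{m_{s+1}-m_s}{m_{s+1}}\Bigr)\le2N\bigl(1+\ln(N/2)\bigr).
\end{align*}
Since $k\le N-1$, the claim follows.
\end{proof}

\begin{theorem}
\label{ThmBiinv}
For all $N\ge2$ it holds that
$$N\le\GC(SU(N),g_1)\le2N(1+\ln N).$$
\end{theorem}

\begin{proof}
The lower bound is $\TC(SU(N))=N$. Choose test spaces as in Lemma \ref{LemmaChains}. For singular $U$, let $w(U)\ge1$ be the largest weight of a chain with $\tau_k\le\tau(U)$ and $E_k\subset E(U)$. For all other $U$, put $w(U)=0$. A chain realizing $w(U)$ ends with $(\tau(U),E(U))$, since otherwise it could be extended.

Let $U_j\to U$ be a convergent sequence on which $w$ has the constant value $w_0>0$. After passing to a subsequence, we may assume that chains realizing $w(U_j)$ have the same types and the same numbers $f_{\tau_s}(E_s)$ for all $j$, and that their subspaces converge. The matrix $U$ is singular, $\tau(U)\ge\tau(U_j)$, and $E(U)$ contains the limit of the $E(U_j)$. So the limit chain is admissible for $U$, and its numbers $f_{\tau_s}(E_s)$ have not decreased. Thus $w(U)\ge w_0$. If equality holds, then the limit chain realizes $w(U)$ and has unchanged numbers. In that case $U$ and the $U_j$ have the same type $\tau$ and the same value of $f_\tau(E(\cdot))$.

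It follows that $w$ is upper semicontinuous. Moreover, on each positive level set of $w$, the type $\tau=(a,b)$ and the number $f=f_\tau(E(U))$ are locally constant and $E(U)$ varies continuously. Orthogonal projection maps $F_{\tau,f+1}$ injectively into $E(U)$. Let $V(U)$ be its image if $a\le b$, and the orthogonal complement of its image in $E(U)$ if $a>b$. Then $V(U)$ is an $a$-dimensional subspace of $E(U)$ which varies continuously on the level set.

Let $X(U)$ be the minimal logarithm determined by $V(U)$, or the unique one if $w(U)=0$. The map $X$ is bounded. On each level set it has a closed graph, since a limit of minimal logarithms is again one and is determined by the limit of the subspaces $V$. So $X$ is continuous on each level set.

Consequently, the paths $s\mapsto P\exp(sX(P^{-1}Q))$ define a continuous geodesic motion planner on each level set of the upper semicontinuous function $(P,Q)\mapsto w(P^{-1}Q)$. By Lemma \ref{LemmaChains}, the number of these level sets is at most
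$$N+2N\bigl(1+\ln(N/2)\bigr)\le2N(1+\ln N).$$
This proves the upper bound.
\end{proof}

\begin{thebibliography}{JLLL20}

\bibitem[AHA21]{AHA} D. Allan, N. H\"ornedal and O. Andersson, \emph{Time-optimal quantum transformations with bounded bandwidth}, Quantum \textbf{5} (2021), 462.

\bibitem[Bor53]{Bo} A. Borel, \emph{La cohomologie mod 2 de certains espaces homog\`enes}, Comment. Math. Helv. \textbf{27} (1953), 165--197.

\bibitem[DL97]{DL} M. Deza and M. Laurent, \emph{Geometry of cuts and metrics}, Springer, 1997.

\bibitem[DM96]{DM} L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. \textbf{84} (1996), 497--540.

\bibitem[Dri98]{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem[Far03]{F1} M. Farber, \emph{Topological complexity of motion planning}, Discrete Comput. Geom. \textbf{29} (2003), 211--221.

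\bibitem[Far04]{F2} M. Farber, \emph{Instabilities of robot motion}, Topology Appl. \textbf{140} (2004), 245--266.

\bibitem[FTY03]{FTY} M. Farber, S. Tabachnikov and S. Yuzvinsky, \emph{Topological robotics: motion planning in projective spaces}, Int. Math. Res. Not. (2003), no. 34, 1853--1870.

\bibitem[JLLL20]{JLLL} F. Jarre, F. Lieder, Y.-F. Liu and C. Lu, \emph{Set-completely-positive representations and cuts for the max-cut polytope and the unit modulus lifting}, J. Global Optim. \textbf{76} (2020), 913--932.

\bibitem[MS21]{MS1} S. Mescher and M. Stegemeyer, \emph{Geodesic complexity of homogeneous Riemannian manifolds}, arXiv:2105.09215.

\bibitem[MS22]{MS2} S. Mescher and M. Stegemeyer, \emph{Geodesic complexity via fibered decompositions of cut loci}, arXiv:2206.07691.

\bibitem[RM20]{RM} D. Recio-Mitter, \emph{Geodesic complexity of motion planning}, arXiv:2002.07693.

\bibitem[Sch66]{Sch} A. S. Schwarz, \emph{The genus of a fiber space}, Amer. Math. Soc. Transl. (2) \textbf{55} (1966), 49--140.

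\bibitem[Sin75]{Si} W. Singhof, \emph{On the Lusternik--Schnirelmann category of Lie groups}, Math. Z. \textbf{145} (1975), 111--116.

\bibitem[SSA24]{SSA} L. Sinjorgo, R. Sotirov and M. F. Anjos, \emph{Cuts and semidefinite liftings for the complex cut polytope}, preprint, 2024.

\end{thebibliography}

\end{document}
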